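# A short proof of the oriented discrepancy version of Dirac's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gishboliner, Krivelevich and Michaeli proved that minimum degree $(n+8k)/2$ forces, in every orientation of an $n$-vertex graph, a Hamilton cycle with at least $(n+k)/2$ edges in the same direction. Freschi and Lo proved the sharp form of this theorem. We prove the sharp form in about a page, using only Dirac's theorem. Separately, we give a short proof of the companion theorem for random graphs.

## 1. Introduction

An *oriented graph* is an orientation of a simple graph. Degrees, neighbours, paths and cycles refer to the underlying graph. Every path or cycle $Q$ comes with a direction of traversal. An edge of $Q$ is *forward* if its orientation agrees with that direction, and $f(Q)$ denotes the number of forward edges.

### Known results

The main theorem of Gishboliner, Krivelevich and Michaeli [7, Theorem 1.2] is the following.

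**Theorem A.** *Let $k\ge0$, and let $G$ be an oriented graph on $n\ge 30+4(k-1)$ vertices with minimum degree at least $(n+8k)/2$. Then $G$ has a Hamilton cycle with at least $(n+k)/2$ forward edges.*

They conjectured the following stronger statement and showed that it would be best possible. Freschi and Lo [5] proved it.

**Theorem 1.** *Every oriented graph on $n\ge3$ vertices with minimum degree $\delta\ge n/2$ has a Hamilton cycle with at least $\delta$ forward edges.*

Theorem 1 contains Theorem A, with $(n+8k)/2$ forward edges in place of $(n+k)/2$.

The proof of Theorem A in [7] finds oriented four-vertex gadgets by the book theorem of Edwards and Khadžiivanov–Nikiforov. It packs $k$ of them and threads them onto a Hamilton cycle by Pósa's theorem on prescribed edges.

The proof of Theorem 1 in [5] is elementary but intricate. It first absorbs an almost directed path into a cycle, using three small cases and three rerouting constructions. Five further claims then track the orientations of the edges at one vertex along the forward and backward runs of a cycle.

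Later work gives approximate versions under degree-sum conditions, by the gadget method [1] and by regularity and absorption [3]. I know of no other proof of Theorem 1.

### What is new

Section 2 gives a short proof of Theorem 1, and hence of Theorem A. It keeps the frame of Freschi and Lo: induct on $n$, take a best cycle on $n-1$ vertices, reroute it through the missing vertex, and absorb the displaced path. Two observations remove the case analysis.

1. If both directions of the displaced path are tried, one pigeonhole count absorbs it, however its edges are oriented.
2. Summing over all reroutings through the missing vertex gives a single identity, which replaces the analysis of runs. A related averaging, for vertices adjacent to an entire path, appears in [1, Lemma 2.1].

The proof needs no gadgets, no book theorem and no theorem on prescribed edges. Its only external input is Dirac's theorem [4]: *a graph on $n\ge3$ vertices with minimum degree at least $n/2$ is Hamiltonian.*

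Section 3 is independent of Section 2. It gives a short proof of the second result of [7], on random graphs, in a more general form.

## 2. Proof of Theorem 1

A *segment* of a cycle $C$ is a subpath with at least one edge, traversed in the direction of $C$. An *$XY$-segment* is one that starts in $X$ and ends in $Y$. The words "start" and "end" always refer to the traversal, even for a single edge.

**Lemma 2.** *Let $G$ be an oriented graph on $n$ vertices with minimum degree $\delta\ge n/2+1$. Suppose that $V(G)$ is partitioned into a cycle $C$ and a possibly empty path $P$ with $s<\delta$ vertices. Then some cycle on at least $n-1$ vertices has at least $f(C)$ forward edges.*

*Proof.* We use induction on $s$. If $s\le1$, take $C$. So let $s\ge2$, and let $P^*$ be the reverse of $P$. Since $f(P)+f(P^*)=s-1$, we may assume that $f(P)\ge1$. Let $X$ and $Y$ be the sets of neighbours on $C$ of the first and last vertex of $P$, respectively. Then
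$$|X|,\,|Y|\ \ge\ \delta-s+1\ \ge\ 2 .$$

It suffices to find

> an $XY$-segment with at most $f(P)$ edges, or a $YX$-segment with at most $f(P^*)$ edges.

Indeed, replace such a segment by the detour through $P$ or $P^*$, respectively. The number of forward edges does not decrease. The vertices left out are the interior vertices of the segment. They form a path on at most $s-2$ vertices, so induction applies.

Choose distinct $x\in X$ and $y\in Y$. Let $A$ be a shortest $XY$-segment within the segment from $x$ to $y$. Let $B$ be a shortest $YX$-segment within the segment from $y$ to $x$. Then $A$ and $B$ are edge-disjoint, and by minimality neither has an interior vertex in $X\cup Y$.

If neither is short enough, then together they have at least $(f(P)+1)+(f(P^*)+1)=s+1$ edges. So $C$ has at most $n-2s-1$ other edges. Of these, at least $|X|-2$ start in $X$ and at least $|Y|-2$ end in $Y$. Since
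$$|X|+|Y|-4\ \ge\ 2(\delta-s+1)-4\ \ge\ n-2s,$$
some edge does both. It is an $XY$-segment of length $1\le f(P)$, as required. ∎

*Proof of Theorem 1.* We use induction on $n$. If $\delta\le (n+1)/2$, take a Hamilton cycle given by Dirac's theorem. In one of its two directions it has at least $\lceil n/2\rceil=\delta$ forward edges.

Now let $\delta\ge n/2+1$, so that $n\ge4$. Suppose that every Hamilton cycle of our graph $G$ has at most $\delta-1$ forward edges. Among all cycles on exactly $n-1$ vertices, choose $C$ with $f(C)$ maximum. The induction hypothesis, applied to $G$ minus any vertex, gives $f(C)\ge\delta-1$. Hence $C$ maximises $f$ among all cycles on *at least* $n-1$ vertices.

Let $w$ be the vertex outside $C$. Let $x_1,\dots,x_d$ be its neighbours in their order on $C$, with indices modulo $d$, where $d\ge\delta$. Let $A_i$ be the segment from $x_i$ to $x_{i+1}$. Let $C_i$ be the cycle obtained from $C$ by replacing $A_i$ with $x_iwx_{i+1}$.

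The vertices outside $C_i$ are the interior vertices of $A_i$. They form a path of non-neighbours of $w$, so there are at most $n-1-\delta<\delta$ of them. Lemma 2 and the maximality of $C$ give
$$f(C)-f(C_i)\ge 0\qquad\text{for every } i .$$

The segments $A_i$ partition the edges of $C$. The detours $x_iwx_{i+1}$ together traverse each of the $d$ edges at $w$ once in each direction, so they have exactly $d$ forward edges in total. Therefore
$$\sum_{i=1}^d\bigl(f(C)-f(C_i)\bigr)=\sum_{i=1}^d f(A_i)-\sum_{i=1}^d f(x_iwx_{i+1})=f(C)-d .$$
The terms on the left are nonnegative, so each is at most $f(C)-d$. That is, $f(C_i)\ge d\ge\delta$ for every $i$.

Finally, $d>(n-1)/2$, so some $A_i$ is a single edge. The corresponding $C_i$ is a Hamilton cycle with at least $\delta$ forward edges, a contradiction. ∎

This completes the proof of the main theorem.

## 3. The companion theorem for random graphs

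We write *whp* for "with probability tending to $1$". The second result of [7] is the following.

**Theorem B** [7, Theorem 1.3]. *If $p\ge(\log n+\log\log n+\omega)/n$ with $\omega\to\infty$, then whp every orientation of $G(n,p)$ has a Hamilton cycle with $(1-o(1))n$ forward edges.*

The proof in [7] finds a long, mostly forward path and extends it to a Hamilton cycle. The extension takes an appendix, which involves an analysis of low-degree vertices, a random sparsification, and lemmas from an earlier paper. These can be avoided by letting an existing Hamilton cycle take care of the badly expanding vertices.

**Theorem 3.** *Let $H$ be a cycle with vertex set $[n]$, and let $R\sim G(n,q)$ with $qn\to\infty$. For every fixed $\varepsilon\in(0,1)$, whp every orientation of $H\cup R$ has a Hamilton cycle with at least $(1-\varepsilon)n$ forward edges.*

To deduce Theorem B, put $q=\omega/(2n)$ and couple $G(n,p)$ to contain independent copies of $G(n,p-q)$ and $G(n,q)$. By Komlós and Szemerédi [8], $G(n,p')$ is whp Hamiltonian whenever $np'-\log n-\log\log n\to\infty$. So the first copy whp contains a Hamilton cycle $H$. Apply Theorem 3, and let $\varepsilon\to0$ sufficiently slowly.

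We use the Gallai–Milgram theorem [6]: *the vertices of an oriented graph with independence number $\alpha$ can be partitioned into at most $\alpha$ directed paths.* Step 1 below is the standard removal of a largest non-expanding set. Step 2 uses Pósa's rotations [9] and sprinkling. Step 3 follows the plan of [7], with the depth-first search argument of [2].

*Proof of Theorem 3.* Fix an integer $L\ge15/\varepsilon$, and let $n$ be large. Put $k=\lfloor n/L^2\rfloor$ and $M=\lfloor qn^2/2\rfloor$, so that $M/n\to\infty$. Couple $R$ to contain independent graphs $R_0\sim G(n,q/2)$ and $R_1,\dots,R_M\sim G(n,n^{-2})$. Write $G_i=H\cup R_0\cup\dots\cup R_i$. With probability at least $1-4^ne^{-qk^2/2}=1-o(1)$,
$$\text{any two disjoint sets of $k$ vertices are joined by an edge of }G_0. \tag{1}$$
Fix such a $G_0$. Let $N(S)$ be the set of vertices outside $S$ with a $G_0$-neighbour in $S$.

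**Step 1: the badly expanding vertices.** Fix a set $W$ of $7k$ vertices. Let $B$ be a largest, possibly empty, set with $|B|\le2k$ and $|N(B)\cap W|\le2|B|$. If $|B|\ge k$, then (1) gives $|N(B)\cap W|>7k-2k-k\ge 2|B|$, which is impossible. So $|B|<k$.

Put $U=W\setminus(B\cup N(B))$. Then
$$|N(S)\cap U|>2|S|\quad\text{whenever } S\cap B=\varnothing \text{ and } 1\le|S|\le k, \tag{2}$$
since otherwise $B\cup S$ would contradict the choice of $B$. Let $F_0$ be the set of edges of $H$ that meet $B$. None of them meets $U$. Put $Z=W\cup V(F_0)$, so that $|Z|\le10k$.

**Step 2: whp every path of $G_0-Z$ lies on a Hamilton cycle of $G_M$.** Fix such a path $P$. The set $F=F_0\cup E(P)$ forms vertex-disjoint paths in $G_0$ that avoid $U$. Let $t_i\le n$ be the least number of non-edges of $G_i$ on a Hamilton cycle of the complete graph $K_n$ containing $F$. The sequence $t_i$ is non-increasing, and we want $t_M=0$.

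Suppose that $t_i>0$. Call a Hamilton path of $K_n$ *good* if it contains $F$ and has fewer than $t_i$ non-edges of $G_i$. Deleting a non-edge from an optimal cycle gives a good path. No good path has an end in $B$, since each vertex of $B$ meets two edges of $F$.

Suppose that the last vertex $y$ of a good path has a $G_0$-neighbour $u\in U$, and let $u^+$ be the successor of $u$. Replacing $uu^+$ by $uy$ gives a good path with the same first vertex and with last vertex $u^+$. Call this a *rotation* at $u$. (If $u^+=y$, it changes nothing.)

Given any good path $Q$, let $S$ be the set of last vertices of the paths obtainable from $Q$ by zero or more rotations. We claim that every $u\in N(S)\cap U$ is next to a vertex of $S$ on $Q$. Suppose not. Every edge deleted in a rotation meets $S$, so the edges of $Q$ at $u$ are never deleted, and $u$ has the same neighbours on all these paths. One of the paths ends in a $G_0$-neighbour of $u$. Rotating it at $u$ puts a $Q$-neighbour of $u$ in $S$, a contradiction. Thus $|N(S)\cap U|\le2|S|$, and (2) gives $|S|>k$.

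Reverse each of the resulting paths and apply the same argument. We obtain at least $k^2/2$ pairs that are the ends of a good path. If $R_{i+1}$ contains one of these pairs, then $t_{i+1}<t_i$. Given the past, this has probability at least $1-e^{-k^2/(2n^2)}\ge c$, where $c=c(L)>0$. By Chernoff's bound,
$$\Pr(t_M>0)\le\Pr\bigl(\mathrm{Bin}(M,c)<n\bigr)\le e^{-cM/8}.$$
Whether $P$ lies on a Hamilton cycle of $G_M$ depends only on its vertex set and its ends. There are at most $n^22^n$ choices for these, and $M/n\to\infty$. A union bound completes Step 2.

**Step 3: in every orientation, $G_0-Z$ has a path $P$ with $f(P)\ge(1-\varepsilon)n$.** By (1), $G_0$ has no independent set of size $2k$. By Gallai–Milgram, the vertices of $G_0-Z$ can be partitioned into at most $2k$ directed paths. Cut these into at most $2k+n/L$ directed paths, called *pieces*, with at most $L$ vertices each.

We build a chain of pieces in which the last vertex of each piece is $G_0$-adjacent to the first vertex of the next. Initially the chain is empty and all pieces are unused. At each step, append an unused piece if possible, and otherwise discard the last piece of the chain. The number of unused pieces minus the number of discarded pieces falls by one at each step. Stop when the two numbers are equal.

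No edge of $G_0$ joins the last vertex of a discarded piece to the first vertex of an unused piece. So by (1), both numbers are less than $k$. The chain therefore gives a path $P$ on at least $n-10k-2kL$ vertices. All edges inside its pieces are forward, so
$$f(P)\ \ge\ n-10k-2kL-(2k+n/L)\ \ge\ (1-15/L)n\ \ge\ (1-\varepsilon)n .$$

The event in Step 2 does not depend on the orientation. When it holds, $P$ extends to the required Hamilton cycle. ∎
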